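# Hartigan's 2-Means Method and Squared Euclidean Max-Cut have Polynomial Smoothed Complexity in Every Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

A natural way to split a point set into two clusters is to move one point at a time for as long as the objective improves. For the 2-means objective this is Hartigan's method. For min-sum clustering it is the Flip method for Max-Cut with squared Euclidean distances. Finding a local optimum is PLS-complete in both cases, and the known smoothed bounds are exponential in the dimension $d$.

We prove that both methods have polynomial smoothed complexity in every dimension. If $n$ arbitrary points in $[0,1]^d$ are perturbed by Gaussians of standard deviation $\sigma$, then the expected number of steps is polynomial in $n$, $d$ and $1/\sigma$. This holds for every initial partition and every pivot rule. The proof adapts the transition blueprints that Arthur, Manthey and Röglin introduced for Lloyd's method.

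## 1 Introduction

Local search is a standard tool for clustering. Its simplest form reassigns a single point whenever this improves the objective. For the $k$-means objective, this heuristic goes back to Hartigan [10, 11]. Its local optima are also fixed points of Lloyd's method, while the converse fails [17]. There is recent evidence that it is especially preferable to Lloyd's method in high dimension [12].

High dimension is also where its running time is least understood. Manthey, Morawietz, van Rhijn and Sommer [13] proved that finding a local optimum is PLS-complete already for two clusters, both for the $k$-means objective and for Max-Cut with squared Euclidean distances. Their hard instances have dimension $\Omega(n)$. They asked whether the two problems become easy in the smoothed model of Spielman and Teng [16], in which an adversarial input is slightly perturbed at random. The existing smoothed analyses [8, 14] do not answer this, because their bounds grow exponentially with the dimension.

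We answer the question affirmatively for squared Euclidean Max-Cut and for 2-means.

### 1.1 The Flip Method

The input consists of points $x_1,\dots,x_n\in\mathbb R^d$, which we identify with their indices. A *partition* is a vector $s\in\{\pm1\}^n$, with sides $A=\{v:s_v=1\}$ and $B=\{v:s_v=-1\}$. It is *proper* if both sides are non-empty. We consider two objectives.

* **Squared Euclidean Max-Cut.** Maximize $\sum_{u\in A,\,v\in B}\|x_u-x_v\|^2$. Equivalently, minimize the sum of squared distances within the sides, which is min-sum 2-clustering.
* **2-means.** Over proper partitions, minimize $\sum_{v\in A}\|x_v-c_A\|^2+\sum_{v\in B}\|x_v-c_B\|^2$, where $c_A$ and $c_B$ are the centers of mass of the sides.

To *flip* a point is to move it to the other side. The Flip method starts from any partition and performs strictly improving flips until none is left. A *pivot rule* chooses among the improving flips. For 2-means, this is Hartigan's method, also called the Hartigan–Wong method. No partition is visited twice, so there are fewer than $2^n$ steps.

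### 1.2 Related Work

Arthur, Manthey and Röglin [2] proved that Lloyd's method has polynomial smoothed complexity. Telgarsky and Vattani [17] conjectured the same for Hartigan's method. The best published bound, due to Manthey and van Rhijn [14], is $k^{12kd}\cdot\mathrm{poly}(n,k,d,1/\sigma)$ for $4kd\le n$. For $k=2$, it is polynomial only when $d=O(\log (n/\sigma))$. For squared Euclidean Max-Cut, Etscheid and Röglin [8] proved a bound that is polynomial in $n$ and $1/\sigma$ for constant $d$, but exponential in $d$.

Max-Cut with general weights is PLS-complete under flips [15]. It has been studied in a different smoothed model, in which every edge weight is perturbed independently. There, quasi-polynomial bounds were obtained for arbitrary graphs [9, 4]. Polynomial bounds for complete graphs were obtained by Angel, Bubeck, Peres and Wei [1] and improved by Bibak, Carlson and Chandrasekaran [3]. These results do not cover perturbed points. The weights are then strongly dependent, and the matrix of squared distances has rank at most $d+2$.

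### 1.3 Our Contribution

**Theorem 1.1.** *There is an absolute constant $c$ with the following property. Let $n\ge2$, $d\ge1$ and $0<\sigma\le1$. Fix any $n$ points in $[0,1]^d$, and add to each an independent Gaussian vector with mean $0$ and covariance $\sigma^2I$. For either objective, let $T$ be the length of the longest sequence of improving flips on the perturbed points. Then*
$$\mathbb E[T]\le (nd/\sigma)^c .$$

The initial partition and the pivot rule may thus depend on the perturbed points. The case $\sigma>1$ reduces to $\sigma=1$ by scaling. In particular, the conjecture of Telgarsky and Vattani holds for two clusters. The constant $c$ that comes out of our proof is enormous, so the result is qualitative.

We show that every $O(n)$ consecutive steps are likely to improve the objective by an inverse polynomial amount. A union bound over all partitions is too expensive for this, since a stretch of the execution may involve only a few points.

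The remedy is the *transition blueprint* of Arthur, Manthey and Röglin [2]. A blueprint lists the points that move and omits the others. The influence of the omitted points is either eliminated algebraically or approximated by a lattice point. A lattice point has about $d$ coordinates, so it is affordable only when $\Omega(d)$ points move. Our blueprints describe stretches of $O(m)$ steps in which $m$ distinct points move, and we treat two types.

* If $m>10d$, we use a lattice point, as in [2, 8, 14]. The moving points then supply $\Omega(m)$ constraints, one after another (Section 4.1).
* If $m\le10d$, we eliminate the resting points by comparing two flips of the same point. This gives $\Omega(m)$ quadratic constraints in dependent variables. We decouple them into bilinear ones, and the dimension is large enough to make these nearly independent (Section 4.2).

The choice of the stretch and the counting in Lemma 4.3 follow the critical-block method of [1, 3]. The decoupling inequality is the one used by Costello, Tao and Vu [5]. Section 4.3 combines the two cases.

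## 2 Preliminaries

Let $\bar x$ be the center of mass of all perturbed points, and let $y_v=x_v-\bar x$. Both objectives are invariant under translation, so we work with the $y_v$. We set
$$R=4(\sqrt d+\sqrt n),\qquad \tau=\sigma/\sqrt n,\qquad K=8nd/\sigma .$$
Each of $n$, $d$, $R$ and $1/\tau$ is at most $K$. All constants hidden in $O(\cdot)$ are absolute, and $\varepsilon$ always lies in $(0,1]$.

We call the input *bounded* if $\|y_v\|\le R$ for all $v$. A standard Gaussian vector $g\in\mathbb R^d$ satisfies $\Pr[\|g\|>\sqrt d+t]\le e^{-t^2/2}$. Taking $t=2\sqrt n$ shows that the input is bounded except with probability at most $ne^{-2n}\le2^{-n}$.

The $y_v$ are not independent. The next lemma extracts independent noise from them.

**Lemma 2.1.** *Let $I\subset[n]$, and assign to each $i\in I$ a partner $\pi(i)\notin I$. The input can be generated so that, for all $v$,*
$$y_v=y_v^\circ+\tau\sum_{i\in I}\bigl(\mathbf 1[v=i]-\mathbf 1[v=\pi(i)]\bigr)g_i ,$$
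*where the $g_i\in\mathbb R^d$ are independent standard Gaussians that are independent of $(y^\circ_v)_{v\in[n]}$.*

*Proof.* Let $M$ be the matrix with columns $e_i-e_{\pi(i)}$ for $i\in I$. The matrix $M^{\top}M$ has diagonal entries $2$, and its other entries are $0$ or $1$. Its norm is therefore at most $|I|+1\le n$, and $\sigma^2I_n-\tau^2MM^{\top}$ is positive semidefinite.

In each coordinate, we can thus write the noise as $\tau M$ times a standard Gaussian vector, plus an independent Gaussian remainder. The columns of $M$ sum to zero, so the first part does not affect $\bar x$. ∎

We also need two standard probabilistic facts.

**Lemma 2.2.** *Let $y=\mu+\tau g$, where $g\in\mathbb R^d$ is a standard Gaussian. For every non-zero integer $\alpha$, all $\mu,b\in\mathbb R^d$, all $b_0\in\mathbb R$ and all $\eta>0$,*
$$\Pr\Bigl[\,\bigl|\alpha\|y\|^2+\langle b,y\rangle+b_0\bigr|\le\eta\Bigr]\le 2\sqrt\eta/\tau .$$

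*Proof.* Fix all coordinates of $y$ except the first one, $\xi$. After completing the square, the event confines $(\xi-\xi_0)^2$ to an interval of length at most $2\eta$, for some fixed $\xi_0$. Such $\xi$ form a set of measure at most $2\sqrt{2\eta}$, and the density of $\xi$ is at most $1/(\tau\sqrt{2\pi})$. ∎

**Lemma 2.3 (decoupling, cf. [5]).** *Let $g,g',h,h'$ be independent, where $g'$ is distributed as $g$ and $h'$ as $h$. For every event $\mathcal E(g,h)$,*
$$\Pr[\mathcal E(g,h)]^4\le\Pr\bigl[\mathcal E(g,h)\wedge\mathcal E(g',h)\wedge\mathcal E(g,h')\wedge\mathcal E(g',h')\bigr].$$

*Proof.* The Cauchy–Schwarz inequality over $h$ gives $\Pr[\mathcal E(g,h)]^2\le\Pr[\mathcal E(g,h)\wedge\mathcal E(g',h)]$. Apply it again, this time over $(g,g')$. ∎

### 2.1 A Common Form for the Two Objectives

A *walk* of length $\ell\ge1$ is a sequence $s^0,\dots,s^\ell$ of pairwise distinct proper partitions, in which *step* $t$ obtains $s^t$ from $s^{t-1}$ by flipping a point $v_t$. A *subwalk* consists of consecutive steps. Every execution is a walk once we drop its first step. Indeed, for Max-Cut the cut is positive from then on, so the partitions are proper.

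For $a\in\{0,1\}$ and $\lambda\in\mathbb R$, define the weights
$$w_{uv}=a\bigl(\|y_u\|^2+\|y_v\|^2\bigr)-2\langle y_u,y_v\rangle-\lambda ,$$
and let $W(s)=\sum_{u\in A,\,v\in B}w_{uv}$. Step $t$ of a walk changes $W$ by
$$\gamma_t=s^{t-1}_{v}\sum_{u\ne v}s^{t-1}_u\,w_{uv},\qquad\text{where } v=v_t. \tag{1}$$

**Definition 2.4.** A walk is *$\varepsilon$-flat* if there are $a\in\{0,1\}$ and $\lambda\in\varepsilon\mathbb Z\cap[0,4R^2]$ such that $|\gamma_t|\le n^2\varepsilon$ for all its steps.

Subwalks of an $\varepsilon$-flat walk are $\varepsilon$-flat. The parameter $\lambda$ serves to clear the denominators in the 2-means objective, as in fractional programming [6].

**Lemma 2.5.** *Suppose that the input is bounded. If a walk consists of improving flips for one of the two objectives and improves it by at most $\varepsilon$ in total, then the walk is $\varepsilon$-flat.*

*Proof.* For Max-Cut, take $a=1$ and $\lambda=0$. Then $W$ is the objective itself.

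For 2-means, let $Y=\sum_{v\in A}y_v=-\sum_{v\in B}y_v$. The cost of $s$ is $\sum_v\|y_v\|^2-\beta(s)$, where
$$\beta(s)=\frac{\|Y\|^2}{|A|}+\frac{\|Y\|^2}{|B|}=\frac{n\|Y\|^2}{|A||B|}\in[0,nR^2].$$
With $a=0$, we have
$$W(s)=2\|Y\|^2-\lambda|A||B|=|A||B|\,\bigl(2\beta(s)/n-\lambda\bigr).$$
Let $\lambda$ be $2\beta(s^0)/n$ rounded down to a multiple of $\varepsilon$. Along the walk, $\beta$ increases by at most $\varepsilon$. Hence $2\beta(s^t)/n-\lambda\in[0,2\varepsilon]$ and $W(s^t)\in[0,n^2\varepsilon/2]$ for all $t$. This bounds every $|\gamma_t|$. ∎

From now on we only have to show that long flat walks are unlikely to exist.

## 3 Transition Blueprints

A point is *active* in a walk if some step flips it. We first select a subwalk whose length is proportional to its number of active points. Fix the constant $F=2^{900}$. Its size serves only to ensure that this subwalk has more than $900$ active points.

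**Definition 3.1.** A walk of length $\ell$ with $m$ active points is *repetitive* if $\ell\ge Fm$. It is *critical* if it is repetitive and no shorter subwalk of it is repetitive.

**Lemma 3.2.** *Every walk of length $Fn$ has a critical subwalk. A critical walk with $m$ active points has length exactly $Fm$, and $m>900$.*

*Proof.* A walk of length $Fn$ is repetitive, and a shortest repetitive subwalk is critical. If a critical walk had more than $Fm$ steps, it would stay repetitive without its last step. Finally, its $Fm+1$ partitions are distinct and differ only on active points, so $2^m>F$. ∎

The inactive points influence a walk only through three sums. Let
$$N_t=\sum_u s^t_u,\qquad S_t=\sum_u s^t_u\,y_u,\qquad Q_t=\sum_u s^t_u\|y_u\|^2 .$$
Write $v=v_t$ and $\kappa=s_v^{t-1}$. Adding and subtracting the term $u=v$ in (1) gives
$$\gamma_t=\bigl(a\kappa N_{t-1}+2-2a\bigr)\|y_v\|^2+\kappa\bigl(aQ_{t-1}-2\langle S_{t-1},y_v\rangle-\lambda N_{t-1}\bigr)+\lambda. \tag{2}$$

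**Definition 3.3.** An *$(m,\varepsilon)$ transition blueprint* consists of

1. values $a\in\{0,1\}$ and $\lambda\in\varepsilon\mathbb Z\cap[0,4R^2]$,
2. a sequence $v_1,\dots,v_{Fm}$ in which exactly $m$ distinct points occur, and
3. an initial side for each of these $m$ points.

The blueprint is *narrow* if $m\le10d$ and *wide* otherwise. A wide blueprint also contains

4. an integer $\tilde N\in[-n,n]$, a lattice point $\tilde S\in(\varepsilon\mathbb Z)^d$ with $\|\tilde S\|_\infty\le nR+1$, and a number $\tilde Q\in\varepsilon\mathbb Z$ with $|\tilde Q|\le nR^2+1$.

A critical walk *follows* the blueprint if it has these flips and initial sides, and if $|\gamma_t|\le n^2\varepsilon$ for all $t$ with these values of $a$ and $\lambda$. In the wide case we also require $N_0=\tilde N$, $\|S_0-\tilde S\|_\infty\le\varepsilon$ and $|Q_0-\tilde Q|\le\varepsilon$.

On a bounded input, every $\varepsilon$-flat critical walk follows some blueprint. A blueprint does not list the sides of the inactive points, and this keeps the number of blueprints small.

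**Lemma 3.4.** *The number of $(m,\varepsilon)$ blueprints is at most $K^{O(m)}\varepsilon^{-1}$ if $m\le10d$, and at most $K^{O(m)}\varepsilon^{-(d+2)}$ if $m>10d$.*

*Proof.* There are at most $2(4R^2/\varepsilon+1)\,n^{Fm}\,2^m$ choices for the first three items. There are at most $(2n+1)\bigl((2nR^2+3)/\varepsilon\bigr)^{d+1}$ choices for the fourth, which is present only when $d<m$. ∎

## 4 Analysis of Transition Blueprints

Throughout this section $m>900$. We show that a fixed blueprint is followed with a probability small enough for a union bound.

### 4.1 Wide Blueprints

**Lemma 4.1.** *Fix a wide $(m,\varepsilon)$ blueprint. The probability that the input is bounded and some walk follows the blueprint is at most $K^{O(m)}\varepsilon^{(m-2)/4}$.*

*Proof.* The blueprint determines every $N_t$. It also determines the coefficients in
$$S_t-S_0=\sum_u(s_u^t-s_u^0)\,y_u,\qquad Q_t-Q_0=\sum_u(s_u^t-s_u^0)\|y_u\|^2 .$$
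These coefficients vanish unless $u$ is flipped in one of the first $t$ steps. Substitute these expressions into (2), replace $S_0$ and $Q_0$ by $\tilde S$ and $\tilde Q$, and call the result $\tilde\gamma_t$. It is a polynomial in $y_{v_1},\dots,y_{v_t}$ that is determined by the blueprint. If the input is bounded and some walk follows the blueprint, then
$$|\tilde\gamma_t|\le n^2\varepsilon+\varepsilon+2\sqrt d\,R\varepsilon\le K^2\varepsilon\qquad\text{for all }t. \tag{3}$$

List the active points as $p_1,\dots,p_m$ in the order of their first flips. Call an index $i$ *good* if some $\tilde\gamma_t$ has the form
$$\alpha\|y_{p_i}\|^2+\langle b,y_{p_i}\rangle+b_0 ,$$
where $\alpha$ is a non-zero integer and $b,b_0$ depend only on $y_{p_1},\dots,y_{p_{i-1}}$.

We claim that for each $j<m$, at least one of $j$ and $j+1$ is good. Let $t$ be the first step that flips $p_j$. By (2), the index $j$ is good unless $a=1$ and $N_{t-1}=0$. In this exceptional case $N_t=\pm2$, and we look at step $t+1$. It does not flip $p_j$, because the partitions of a walk are distinct. Two possibilities remain.

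* Step $t+1$ flips $p_{j+1}$. Then the coefficient of $\|y_{p_{j+1}}\|^2$ in $\tilde\gamma_{t+1}$ is $\pm N_t\ne0$, so $j+1$ is good.
* Step $t+1$ flips one of $p_1,\dots,p_{j-1}$. Then $y_{p_j}$ enters $\tilde\gamma_{t+1}$ linearly through $S_t$, and as $\pm2\|y_{p_j}\|^2$ through $Q_t$. So $j$ is good.

This proves the claim. Hence at least $\lfloor(m-1)/2\rfloor\ge(m-2)/2$ of the indices $1,\dots,m-1$ are good.

Apply Lemma 2.1 with $I=\{p_1,\dots,p_{m-1}\}$ and the common partner $p_m$, and condition on $y^\circ$. The points $y_{p_1},\dots,y_{p_{m-1}}$ are now independent Gaussians with covariance $\tau^2I$. Reveal them in this order. At each good index, Lemma 2.2 shows that the corresponding inequality in (3) holds with conditional probability at most $2K^2\sqrt\varepsilon$. Multiplying these bounds proves the lemma. ∎

### 4.2 Narrow Blueprints

When few points are active, we cannot pay for a lattice point. We cancel the inactive points instead.

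A *gap* of a point $v$ is a pair of steps $t<t'$ that flip $v$, with no flip of $v$ between them. We call $v$ the *owner* of the gap. The *vector* of the gap is
$$D=\tfrac12\bigl(s_u^{t'-1}-s_u^{t-1}\bigr)_{u\ne v}\in\{-1,0,1\}^{[n]\setminus\{v\}} .$$
Thus $D_u\neq0$ exactly if $u$ is flipped an odd number of times inside the gap. The vector vanishes on inactive points and is determined by items 2 and 3 of the blueprint.

**Lemma 4.2.** *The vector $D$ of a gap of $v$ is not constant. If the walk follows an $(m,\varepsilon)$ blueprint, then*
$$\Bigl|\sum_{u\ne v}D_u\,w_{uv}\Bigr|\le n^2\varepsilon .$$

*Proof.* If $D=0$, then $s^{t'}=s^{t-1}$, which is impossible in a walk. If $D$ is constantly $1$ or constantly $-1$, then all points other than $v$ lie on the same side in $s^{t-1}$. In that case one of $s^{t-1}$ and $s^t$ is not proper.

For the inequality, note that $s_v^{t'-1}=-s_v^{t-1}$. By (1), we get $\gamma_t+\gamma_{t'}=-2s_v^{t-1}\sum_{u\ne v}D_uw_{uv}$. ∎

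We need many gaps whose inequalities are independent in a strong sense. Each of them will have a *witness*, a point that distinguishes it from the other selected gaps of its owner. Two further points $z$ and $z'$ will be the partners in Lemma 2.1.

**Lemma 4.3.** *Consider a critical walk with $m$ active points, and let $r=\lfloor m/20\rfloor$. There are $r$ gaps, with vectors $D^1,\dots,D^r$ and owners $p_1,\dots,p_r$, and there are points $u_1,\dots,u_r,z,z'$ with the following properties. Neither the $p_j$ nor the $u_j$ need be distinct.*

1. *The sets $U=\{u_1,\dots,u_r\}$, $V=\{p_1,\dots,p_r\}$, $\{z\}$ and $\{z'\}$ are pairwise disjoint.*
2. *The vectors $E^j=(D^j_u-D^j_z)_{u\in U}\in\mathbb Z^U$ satisfy $E^j_{u_j}\ne0$.*
3. *If $i\ne j$ and $p_i=p_j$, then $E^i_{u_j}=0$.*

*Proof.* Call an active point *single* if it is flipped once and *repeated* otherwise. Let $m_2$ be the number of repeated points. We first find a point $z$ and at least $m/4-1$ gaps with witnesses that satisfy properties 2 and 3, and such that the owner, the witness and $z$ are three different points for each gap.

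*Case $m_2>m/4$.* Choose $z$ arbitrarily, and take one gap of each repeated point $v\neq z$. By Lemma 4.2 its vector $D$ is not constant, so there is a witness $u\notin\{v,z\}$ with $D_u\ne D_z$. Property 3 is vacuous, since the owners are distinct.

*Case $m_2\le m/4$.* Let $z$ be a single point. Deleting the steps that flip single points cuts the walk into *blocks*, of total length at least $(F-1)m$. By criticality, no block is repetitive. So if $m_b$ denotes the number of active points of block $b$, then
$$\sum_b m_b\ge(1-1/F)\,m\ge 3m/4 .$$
A repeated point that is active in $k$ blocks has $k-1$ gaps that contain the flip of a single point. There are therefore at least $3m/4-m_2$ such gaps. We discard those that contain the flip of $z$, of which each repeated point has at most one. At least $3m/4-2m_2\ge m/4$ gaps remain, and $D_z=0$ for all of them.

As the witness of a remaining gap, choose a single point $u$ that is flipped inside it. Then $D_u=\pm1$ for this gap, and $D_u=0$ for every other gap of the same owner. This gives properties 2 and 3.

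In both cases, now color every point red or blue, independently and uniformly at random. Keep a gap if its owner is red and its witness is blue. For some coloring, at least $(m/4-1)/4\ge m/20$ gaps are kept, and we retain exactly $r$ of them. Then $U$, $V$ and $\{z\}$ are disjoint. Together they contain at most $2r+1<n$ points, so we can choose $z'$ outside them. ∎

The selected inequalities are quadratic in the points, and each of them may involve all active points. Decoupling removes every term except the inner products between $U$ and $V$.

**Lemma 4.4.** *Fix a narrow $(m,\varepsilon)$ blueprint, and let $r=\lfloor m/20\rfloor$. The probability that some walk follows the blueprint is at most $K^{O(m)}\varepsilon^{r/8}$.*

*Proof.* We may assume that some critical walk has the flips and initial sides listed in the blueprint. Fix one such walk, independently of the input, and apply Lemma 4.3 to it. All walks with these flips and initial sides have the same gap vectors. By Lemma 4.2, it suffices to bound the probability of the event
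$$\mathcal E:\qquad |f_j|\le n^2\varepsilon\quad(j=1,\dots,r),\qquad\text{where } f_j=\sum_{u\ne p_j}D^j_u\,w_{up_j}.$$

*Step 1: isolating a bilinear term.* Apply Lemma 2.1 with $I=U\cup V$. The points of $U$ have partner $z$, and the points of $V$ have partner $z'$. Condition on $y^\circ$, and write $g=(g_u)_{u\in U}$ and $h=(h_v)_{v\in V}$ for the two families of standard Gaussians. Then
$$y_u=y_u^\circ+\tau g_u\ \ (u\in U),\qquad y_z=y_z^\circ-\tau\sum_{u\in U}g_u,$$
$$y_v=y_v^\circ+\tau h_v\ \ (v\in V),\qquad y_{z'}=y_{z'}^\circ-\tau\sum_{v\in V}h_v,$$
and all other points are fixed.

No point depends on both $g$ and $h$. The only terms of $f_j$ that involve both are therefore the inner products $\langle y_u,y_{p_j}\rangle$ with $u\in U\cup\{z\}$. Expanding them gives
$$f_j(g,h)=\varphi_j(g)+\psi_j(h)-2\tau^2\Bigl\langle h_{p_j},\sum_{u\in U}E^j_u\,g_u\Bigr\rangle$$
for some functions $\varphi_j$ and $\psi_j$.

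*Step 2: decoupling.* Let $g'$ and $h'$ be independent copies of $g$ and $h$, and suppose that $\mathcal E$ holds for all four pairs in Lemma 2.3. Then
$$f_j(g,h)-f_j(g',h)-f_j(g,h')+f_j(g',h')$$
has absolute value at most $4n^2\varepsilon$. The functions $\varphi_j$ and $\psi_j$ cancel in this sum.

Let $G$ be the $d\times|U|$ matrix with columns $(g_u-g_u')/\sqrt2$, and let $\hat h_v=(h_v-h_v')/\sqrt2$. All entries of $G$ and of the $\hat h_v$ are independent standard Gaussians. The sum above equals $-4\tau^2\langle\hat h_{p_j},GE^j\rangle$. Since $n^2/\tau^2\le K^3$, Lemma 2.3 yields
$$\Pr[\mathcal E]^4\le\Pr\Bigl[\,|\langle\hat h_{p_j},GE^j\rangle|\le K^3\varepsilon\ \text{ for all }j\Bigr]. \tag{4}$$

*Step 3: $G$ is well conditioned.* Let $q=|U|$. The blueprint is narrow, so $q\le r\le d/2$. Suppose that $\|G\xi\|\le\sqrt\varepsilon$ for some unit vector $\xi$. Some coordinate of $\xi$ has absolute value at least $1/\sqrt q$. The corresponding column of $G$ is then within distance $\sqrt{q\varepsilon}$ of the span of the other columns.

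This span has codimension at least $d-q+1\ge r$. Condition on the other columns, and project onto $r$ orthonormal directions orthogonal to their span. This bounds the probability for a fixed column by $(\sqrt{q\varepsilon})^r$. Hence
$$\|G\xi\|\ge\sqrt\varepsilon\,\|\xi\|\qquad\text{for all }\xi\in\mathbb R^U, \tag{5}$$
except with probability at most $q(\sqrt{q\varepsilon})^r\le(K^3\sqrt\varepsilon)^r$.

*Step 4: using the witnesses.* Fix a matrix $G$ that satisfies (5). By properties 2 and 3, the vector $E^j$ has a non-zero integer in coordinate $u_j$, where all other $E^i$ with the same owner vanish. So $E^j$ is at distance at least $1$ from their span. By (5), the vector $GE^j$ is at distance at least $\sqrt\varepsilon$ from the span of the corresponding vectors $GE^i$.

Different owners have independent vectors $\hat h_v$. Consequently, given all the other inner products in (4), the inner product $\langle\hat h_{p_j},GE^j\rangle$ is Gaussian with standard deviation at least $\sqrt\varepsilon$. It lies in $[-K^3\varepsilon,K^3\varepsilon]$ with conditional probability at most $K^3\sqrt\varepsilon$. All $r$ inequalities in (4) thus hold with probability at most $(K^3\sqrt\varepsilon)^r$.

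Steps 3 and 4 together give $\Pr[\mathcal E]^4\le2(K^3\sqrt\varepsilon)^r$. This bound holds for every value of $y^\circ$, and the lemma follows. ∎

### 4.3 The Main Theorem

**Lemma 4.5.** *There is an absolute constant $c_1$ such that the following holds for all $\varepsilon\le\varepsilon_0:=K^{-400c_1}$. The probability that the input is bounded and has an $\varepsilon$-flat walk of length $Fn$ is at most $n\varepsilon^2$.*

*Proof.* By Lemma 3.2, such a walk has a critical subwalk with $m$ active points, where $900<m\le n$. This subwalk follows an $(m,\varepsilon)$ blueprint. We fix $m$ and take a union bound over the blueprints, using Lemma 3.4.

If $m>10d$, Lemma 4.1 gives the bound $K^{O(m)}\varepsilon^{e}$ with
$$e=\frac{m-2}4-(d+2)\ge\frac m4-\frac m{10}-\frac52\ge\frac m{200}.$$
If $m\le10d$, Lemma 4.4 gives the bound $K^{O(m)}\varepsilon^{e}$ with
$$e=\frac{\lfloor m/20\rfloor}8-1\ge\frac m{160}-\frac98\ge\frac m{200}.$$
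In both cases the probability is at most $K^{c_1m}\varepsilon^{m/200}$ for an absolute constant $c_1$. For $\varepsilon\le\varepsilon_0$, this is at most $\varepsilon^{m/400}\le\varepsilon^2$. Summing over $m$ completes the proof. ∎

*Proof of Theorem 1.1.* We always have $T\le2^n$, so unbounded inputs contribute at most $1$ to $\mathbb E[T]$. On a bounded input, both objectives take values in $[0,n^2R^2]$.

Suppose that the input is bounded and $T\ge1+jFn$ for some $j\ge1$. After its first step, a longest execution contains $j$ consecutive walks of length $Fn$. One of them improves the objective by at most $n^2R^2/j$.

Let $j_0=\lceil n^2R^2/\varepsilon_0\rceil$. For $j\ge j_0$, Lemmas 2.5 and 4.5 with $\varepsilon=n^2R^2/j$ give
$$\Pr[\,T\ge1+jFn\text{ and the input is bounded}\,]\le n^5R^4/j^2 .$$
Therefore
$$\mathbb E[T]\le2+Fn\Bigl(j_0+\sum_{j\ge j_0}\frac{n^5R^4}{j^2}\Bigr)\le K^{O(1)} .$$
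Since $nd/\sigma\ge2$, we have $K\le(nd/\sigma)^4$, and the theorem follows. ∎

## 5 Concluding Remarks

We have shown that single-point local search has polynomial smoothed complexity in every dimension, both for 2-means and for squared Euclidean Max-Cut. The same proof applies to maximizing or minimizing the squared Euclidean cut divided by $|A||B|$, that is, to densest and sparsest cut. In Lemma 2.5, take $a=1$ and let $\lambda$ be the rounded value of this ratio.

The degree of our polynomial is far too large to predict running times. It is proportional to $F$. We chose $F$ large so that even the smallest critical walk supplies enough constraints for a bound in expectation. A separate treatment of walks with few active points seems the natural route to a small degree.

We prove nothing for three or more clusters. For Hartigan's method, the step that is specific to two clusters is Lemma 2.5, where a single number $\lambda$ removes the cluster sizes from the denominators. It would be interesting to know whether the bound remains polynomial in $d$ for every fixed number of clusters. Max-Cut with unsquared Euclidean distances is also PLS-complete [13], but it has neither the summary (2) nor the bilinear structure of Lemma 4.4. We leave its smoothed complexity open.
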